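\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ot}{\otimes}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}

\title{Quantum determinants and quasideterminants without triangularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The quantum determinant of the generating matrix of $GL_q(n)$ factors into commuting principal quasiminors \cite{GR,KL}. Etingof and Retakh \cite{ER} proved the same for the quantum groups obtained from $U_h(gl_n)$ by an upper triangular twist. Such twists were constructed in \cite{Ho} for disjoint Belavin--Drinfeld triples and in \cite{ESS} for all triples, so every Belavin--Drinfeld r-matrix has a quantization with this property \cite[Remark 1.3]{ESS}. A related commutativity theorem for the standard reflection equation algebra is proved in \cite{Ta}. In all these results a triangular structure is given in advance.

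Here we remove this hypothesis. We start from any Hecke symmetry on an $n$-dimensional space whose exterior powers have the classical dimensions. Its parameter $q$ is a complex number, and we do not assume that it is a deformation of the flip. Classifications of the corresponding quantum groups are available for $n\le3$ (see \cite{Oh}) and in the unitary case \cite{NY}, but to our knowledge not in general.

Our main result is that, for $q$ not a root of unity, the quantum trace matrix of such a symmetry has simple spectrum, and in its eigenbasis the quantum determinant is the product of commuting principal quasiminors. In particular, the theorem of \cite{ER} holds for \emph{every} twist after a change of basis. The result also holds when $q^2$ is a root of unity of order at least $3n(3+\log n)$. The condition on exterior powers is necessary, and the result fails for $q^2=1$. For each $n$, finitely many other roots of unity remain undecided.

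The main tool is a rigidity property of spectra, Proposition \ref{rigid}. The part of it that holds modulo roots of unity is a $q$-analogue of a recent theorem of Etingof and Gelaki on tensor functors from $\operatorname{Rep}(G)$ \cite{EG}. Two of our devices, polynomial growth of symmetric powers and congruences for power sums, also appear in that paper.

\section{Hecke symmetries}

\subsection{Symmetries of $GL(n)$ type}
Let $V$ be a complex vector space of dimension $n\ge2$, let $q\in\C^\times$, and let $\ell\le\infty$ be the multiplicative order of $q^2$. Put $[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$. We assume that $\ell>2n$, except in one example of Section 5, where $q^2=1$.

A \emph{Hecke symmetry} \cite{Gu} is an operator $R$ on $V\ot V$ such that
\[
R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23},\qquad (R-q)(R+q^{-1})=0,
\]
and which is skew-invertible: for some operator $\Psi$, both $\Tr_2R_{12}\Psi_{23}$ and $\Tr_2\Psi_{12}R_{23}$ equal the flip of the factors $1$ and $3$. The operators $R_i=R_{i,i+1}$ give an action of the Hecke algebra $H_m$ on $V^{\ot m}$. The antisymmetrizers are the idempotents
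\begin{equation}\label{anti}
P_1=1,\qquad P_{k+1}=[k+1]^{-1}P_k(q^k-[k]R_k)P_k .
\end{equation}
Let $\La^k\subset V^{\ot k}$ be the image of $P_k$.

\begin{defn}
$R$ is \emph{of $GL(n)$ type} if $\dim\La^k=\binom nk$ for $k\le n+1$.
\end{defn}

The basic example is the braiding $R^0$ of the vector representation $V^0$ of $U_q(gl_n)$. Until the end of Section 4, $R$ is of $GL(n)$ type.

\subsection{The quantum determinant}
Fix a basis of $V$. Let $A$ be the algebra generated by the entries of $T=(t_{ij})$ subject to $RT_1T_2=T_1T_2R$. The matrix $T^{(m)}=T_1\cdots T_m$ commutes with $H_m$. Hence $T^{(n)}$ acts on the line $\La^n$ by an element $D\in A$, the \emph{quantum determinant}.

\subsection{The quantum trace matrix}
Let $C=\Tr_2\Psi$. Then $\Tr_2(C_2R_{12})=1$, and $C\ot C$ commutes with $R$ \cite[Section 2]{GPS}. We call $g=q^nC$ the \emph{quantum trace matrix}. Let $\Sym=\Z[e_1,\dots,e_n]$ be the ring of symmetric polynomials in $n$ variables. The next formula is standard.

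\begin{lemma}\label{trace}
$\tr(g^{\ot k}|\La^k)=e_k(q^{n-1},q^{n-3},\dots,q^{1-n})$ for $k\le n$.
\end{lemma}

\begin{proof}
By \eqref{anti}, $\Tr_{k+1}(C_{k+1}P_{k+1})=[k+1]^{-1}(q^k\tr C-[k])P_k$. Taking $k=n$ gives $\tr C=q^{-n}[n]$. Thus $\Tr_{k+1}(g_{k+1}P_{k+1})=\frac{[n-k]}{[k+1]}P_k$, and both sides of the formula equal the $q$-binomial coefficient.
\end{proof}

\subsection{The functor $F$}
Let $U$ be Lusztig's form of $U_q(gl_n)$, and let $\cT$ be the category of finite direct sums of direct summands of the modules $(V^0)^{\ot m}$. Since $\ell>n$, these are the polynomial tilting modules. For $\ell=\infty$ they are all the finite-dimensional polynomial modules. Let $W(\lambda)$ be the Weyl module, whose character is the Schur polynomial $s_\lambda$. We use the following facts.

\begin{enumerate}
\item[(T1)] The map $H_m\to\End_U((V^0)^{\ot m})$ is surjective \cite{DPS}. Its kernel is zero for $m\le n$, and is generated by $P_{n+1}$ for $m>n$ \cite{Ha}.
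\item[(T2)] Characters identify the split Grothendieck ring of $\cT$ with $\Sym$. Higher Ext groups between tilting modules vanish, and each $W(\lambda)$ has a finite right resolution by objects of $\cT$ \cite{Do}.
\item[(T3)] If $\ell<\infty$, the Steinberg module $\St$ is a nonzero object of $\cT$, and $\St\ot W(\lambda)\in\cT$ for every partition $\lambda$ with at most $n$ rows \cite{Do,Mc}.
\end{enumerate}

By (T1), there is a monoidal functor $F$ from $\cT$ to vector spaces with $F(V^0)=V$ and $F(R^0)=R$. It preserves dimensions, since it does so on the generators $e_k$ of $\Sym$.

Let $\beta^\pm_{p,j}:V^{\ot p}\ot V^{\ot j}\to V^{\ot j}\ot V^{\ot p}$ be the braid which moves the first $p$ strands past the last $j$, with $R^{\pm1}$ at every crossing. Let $1\le p,j\le n$, and let $\lambda$ have two columns, of lengths $p$ and $j$. The algebra $H_{p+j}$ is semisimple, so $W(\lambda)$ is a simple direct summand of the product of the corresponding exterior powers of $V^0$. Denote its image under $F$ by $\La^{p,j}\subset\La^p\ot\La^j$. Evaluating the standard braiding on the highest weight vector and applying $F$, we get
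\begin{equation}\label{mono}
\beta^+_{p,j}=q^{2\min(p,j)}\beta^-_{p,j}\quad\text{on }\La^{p,j}.
\end{equation}
Note that $\La^{p,1}$ is the kernel of $P_{p+1}$ on $\La^p\ot V$.

\section{Quasideterminants and the main theorem}

\subsection{Quasideterminants}
Let $T_{[k]}=(t_{ij})_{i,j\le k}$. The \emph{principal quasiminors} of $T$ \cite{GR} are $d_1=t_{11}$ and
\[
d_k=|T_{[k]}|_{kk}=t_{kk}-(t_{k1},\dots,t_{k,k-1})\,T_{[k-1]}^{-1}\,(t_{1k},\dots,t_{k-1,k})^{t}.
\]
Given an algebra homomorphism $A\to B$, we say that they are \emph{defined over $B$} if $T_{[1]},\dots,T_{[n-1]}$ become invertible over $B$. In this case the Schur complements $d_1,\dots,d_{n-1}$ are invertible in $B$.

\subsection{The main theorem}

\begin{main}
Let $R$ be a Hecke symmetry of $GL(n)$ type. Assume that $q$ is not a root of unity, or that $\ell\ge3n(3+\log n)$, or that $\ell$ is a prime greater than $2n$.
\begin{enumerate}
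\item[(i)] $V$ has a basis $v_1,\dots,v_n$, unique up to scaling, with $gv_i=q^{n+1-2i}v_i$.
\item[(ii)] Write $T$ in this basis. There are pairwise commuting elements $D_0=1$, $D_1,\dots,D_n=D$ of $A$ such that $d_k=D_{k-1}^{-1}D_k$ over every algebra over which the principal quasiminors are defined. In particular, the $d_k$ commute, and for all $\sigma\in S_n$
\begin{equation}\label{fact}
D=d_{\sigma1}d_{\sigma2}\cdots d_{\sigma n}.
\end{equation}
\end{enumerate}
\end{main}

Here $\log$ is the natural logarithm. For $R=R^0$ the basis in (i) is the usual one, and we recover the theorem of \cite{GR,KL}. Twists are treated in Section 5.

\section{Spectra of multiplicative families}

\begin{defn}
A \emph{multiplicative family} $K$ is a sequence of operators $K_m$ on $V^{\ot m}$, with $K_0=1$ and $K_m$ commuting with $H_m$, which has the following property. For all $a,b$, the space $V^{\ot a}\ot V^{\ot b}$ has a filtration stable under $H_a\ot H_b$, $K_{a+b}$ and $K_a\ot K_b$, such that the last two operators agree on the associated graded space.
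\end{defn}

For example, $K_m=u^{\ot m}$ is multiplicative whenever $u\ot u$ commutes with $R$.

A multiplicative family acts on every $F(M)$, $M\in\cT$, and commutes with the images of morphisms. Let $\varphi(M)$ be the formal sum of its eigenvalues on $F(M)$, counted with algebraic multiplicities. We regard it as an element of the ring $\Z[\C]$ of the multiplicative monoid $\C$. By the definition, the eigenvalues on $F(M\ot M')$ are the products of those on $F(M)$ and on $F(M')$. So we obtain a ring homomorphism $\varphi:\Sym\to\Z[\C]$.

\begin{lemma}\label{pos}
The coefficients of $\varphi(s_\lambda)$ are nonnegative, and their sum is $s_\lambda(1,\dots,1)$.
\end{lemma}

\begin{proof}
The sum is correct because $F$ preserves dimensions. If $\ell=\infty$, then $W(\lambda)\in\cT$ and positivity is clear.

For $\ell<\infty$ we use a standard argument from the theory of abelian envelopes (cf.\ \cite{Co}). Take a resolution $W(\lambda)\to M^\bullet$ as in (T2). By (T3), $0\to\St\ot W(\lambda)\to\St\ot M^\bullet$ is a bounded exact complex in $\cT$, so it is contractible by (T2). Therefore $F(\St)\ot F(M^\bullet)$ has cohomology only in degree $0$. As $F(\St)\ne0$, the same holds for $F(M^\bullet)$. Hence $\varphi(s_\lambda)=\sum(-1)^i\varphi(M^i)$ is the spectrum of $K$ on $H^0(F(M^\bullet))$.
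\end{proof}

Let $y_1,\dots,y_n$ be the eigenvalues of $K_1$, and define $z_1,\dots,z_n$ by
\[
e_k(z_1,\dots,z_n)=\tr(K_k|\La^k),\qquad 1\le k\le n.
\]
Then the trace of $K$ on any $F(M)$ is the character of $M$ evaluated at $(z_1,\dots,z_n)$.

\begin{prop}\label{rigid}
Suppose that $K_n$ is nonzero on $\La^n$. Then all $y_i$ are nonzero, and after renumbering each $z_i/y_i$ is a root of unity. Moreover, $z_i=y_i$ for all $i$ in each of the following cases:
\begin{enumerate}
\item[(a)] the $y_i$ generate a torsion-free subgroup of $\C^\times$;
\item[(b)] no ratio $y_i/y_j$ with $i\ne j$ is a root of unity.
\end{enumerate}
\end{prop}

\begin{proof}
Counting the nonzero eigenvalues gives a ring homomorphism $\nu:\Sym\to\Z$, with $\nu(s_\lambda)\ge0$ and $\nu(e_n)=1$. We have $e_1^{nN}=\sum f^\lambda s_\lambda$, where $f^\lambda$ is the number of standard tableaux of shape $\lambda$, and $s_{(N^n)}=e_n^N$. Hence
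\[
\nu(e_1)^{nN}\ge f^{(N^n)}=(nN)!\prod_{i=0}^{n-1}\frac{i!}{(N+i)!}.
\]
Taking $nN$-th roots and letting $N\to\infty$, we get $\nu(e_1)\ge n$. So all $y_i$ are nonzero.

Let $Y\subset\C^\times$ be the group generated by the $y_i$. Then $\varphi$ takes values in $\Z[Y]$. Write $Y=Y_0\times Y_1$, with $Y_0$ free and $Y_1$ finite. We write the elements of $Y_0$ as monomials $x^b$, and denote the $Y_0$-component of $y_i$ by $x^{b_i}$. For a character $\e$ of $Y_1$, let $\varphi_\e:\Sym\to\C[Y_0]$ be $\varphi$ followed by $\e$, and put
\[
Q_\e(z)=\sum_k(-1)^k\varphi_\e(e_k)z^{n-k}.
\]

Specialize $x$ to a point of the compact torus dual to $Y_0$, and let $u_1,\dots,u_n$ be the roots of $Q_\e$. By Lemma \ref{pos}, $|s_{(m)}(u)|\le\binom{n+m-1}{m}$. So the series $\prod(1-u_it)^{-1}=\sum s_{(m)}(u)t^m$ converges for $|t|<1$, and $|u_i|\le1$. Since $\varphi(e_n)$ is a single element of $Y$, we have $|u_1\cdots u_n|=1$. Thus all $|u_i|=1$.

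By Jensen's formula, $\prod_\e Q_\e$ has Mahler measure $1$ as a Laurent polynomial in $z$ and $x$. Its coefficients are integers. By Kronecker's theorem in several variables \cite{Bo,Sm}, such a polynomial is $\pm$ a monomial times a product of cyclotomic polynomials evaluated at monomials. Ours is monic in $z$ with invertible constant term, so
\[
Q_\e(z)=\prod_{i=1}^n(z-\eta_ix^{r_i}),
\]
with roots of unity $\eta_i$ and exponents $r_i\in Y_0\ot\Q$ depending on $\e$.

For $\e=1$, setting $x=1$ gives $(z-1)^n$, so all $\eta_i=1$. The coefficient of $z^{n-1}$ then shows that $Q_1=\prod(z-x^{b_i})$. This settles case (a).

Now let $\e$ be the inclusion $Y_1\subset\C^\times$. Embed $Y_0\ot\Q$ in $\mathbb R$, and number the $y_i$ so that $b_1\le\dots\le b_n$. The least exponent in $\varphi_1(e_k)$ is $b_1+\dots+b_k$, and its coefficient is $1$ if $b_k<b_{k+1}$ or $k=n$. Since $\varphi(e_k)$ has nonnegative coefficients, $\varphi_\e(e_k)$ has no smaller exponent, and it retains this one when the coefficient is $1$. Hence $Q_\e$ and $Q_1$ have the same Newton polygon, and we may take $r_i=b_i$.

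The inclusion $Y_0\subset\C^\times$ specializes $Q_\e$ to $\prod(z-z_i)$, so $z_i/y_i$ is a root of unity. In case (b) the $b_i$ are distinct, and the coefficient of $z^{n-1}$ shows that $\eta_i$ is the $Y_1$-component of $y_i$. Thus $z_i=y_i$.
\end{proof}

\section{Proof of the main theorem}

Call a basis $v_1,\dots,v_n$ of $V$ \emph{graded} if $R$ preserves the grading of $V\ot V$ defined by $\deg v_i=i$. A basis as in (i) is graded. Indeed, $R$ commutes with $g\ot g$, and since $\ell>2n$, the eigenvalue $q^{2(n+1-i-j)}$ of $v_i\ot v_j$ determines $i+j$. So the theorem follows from the next three propositions, of which the last two require only $\ell>2n$.

\begin{prop}\label{spec}
Under the assumptions of the Main Theorem, the eigenvalues of $g$ are $q^{n+1-2j}$, $1\le j\le n$.
\end{prop}

\begin{prop}\label{low}
In a graded basis, the lowest degree occurring in $\La^k$, $k\le n$, is $k(k+1)/2$. The component of this degree is a line, spanned by $P_k(v_1\ot\dots\ot v_k)$.
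\end{prop}

\begin{prop}\label{cramer}
Assertion {\rm(ii)} holds in every graded basis.
\end{prop}

\begin{proof}[Proof of Proposition \ref{spec}]
Apply Proposition \ref{rigid} to $K_m=g^{\ot m}$. By Lemma \ref{trace}, $K_n=1$ on $\La^n$ and $z_j=q^{n+1-2j}$. If $\ell=\infty$, the $z_j$ are distinct modulo roots of unity. Then so are the $y_j$, and we are done by case (b).

Let $\ell<\infty$. Then all $y_j$ are roots of unity, and $\sum y_j=\sum z_j$. Denote by $\mu_N$ the group of $N$-th roots of unity. We will use that for a prime $p$ and $a\ge1$ the $p^a$-th cyclotomic polynomial is
\begin{equation}\label{cyc}
1+x^{p^{a-1}}+x^{2p^{a-1}}+\dots+x^{(p-1)p^{a-1}}.
\end{equation}

Suppose first that $\ell>2n$ is prime. Write $y_j/z_1=u_j\eta_j$ with $u_j\in\mu_{\ell^a}$, $\eta_j\in\mu_L$ and $\ell\nmid L$. The equality of the two sums takes the form $\sum_{u\in\mu_{\ell^a}}c(u)u=0$, where $c(u)\in\Q(\mu_L)$ and at most $2n$ of the $c(u)$ are nonzero. The polynomial \eqref{cyc} with $p=\ell$ is irreducible over $\Q(\mu_L)$, so $c$ is constant on cosets of $\mu_\ell$. Therefore $c=0$. So each of the $n$ distinct elements $z_j/z_1\in\mu_\ell$ occurs among the $u_i$, and all $\eta_i=1$, as required.

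It remains to treat the case $\kappa:=\ell/(3n)\ge3+\log n$. Applying a field automorphism of $\C$ and, if necessary, replacing $(R,q)$ by $(-R,-q)$, we may assume that $q=e^{\pi\ii/\ell}$. Let $Z_k$ be the multiset of the numbers $z_j$ attached to the family $(g^k)^{\ot m}$. By Proposition \ref{rigid}, it consists of roots of unity. If $f\in\Sym$ and $\varphi(f)=\sum n_y[y]$ for the family $g^{\ot m}$, then $f(Z_k)=\sum n_yy^k$. Hence for every prime $p$
\begin{equation}\label{cong}
f(Z_{pk})\equiv f(Z_k)^p\pmod p
\end{equation}
in the ring of algebraic integers.

\emph{Step 1. For odd $k\le\kappa$, $Z_k$ equals $S=\{z_1^k,\dots,z_n^k\}$.}

We use induction on $k$, the case $k=1$ being trivial. Let $p$ be a prime divisor of $k$. Let $\delta(u)$ be the multiplicity of $u$ in $Z_k$ minus its multiplicity in $S$. Applying \eqref{cong} to power sums and using the induction hypothesis for $k/p$, we get $\sum_u\delta(u)u^m\equiv0\pmod p$ for all $m\ge1$. The support of $\delta$ lies in $\mu_{p^a}\times\mu_L$ for some $a\ge1$ and $L$ prime to $p$. Let $m$ run over the integers congruent to $1$ modulo $p^a$. Fourier inversion on $\mu_L$ gives
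\[
\sum_{w\in\mu_{p^a}}\delta(uw)w\equiv0\pmod p\qquad(u\in\mu_L).
\]
The ring of integers of $\Q(\mu_{p^a})$ is the quotient of $\Z[x]$ by \eqref{cyc}. It follows that $\delta$ is constant modulo $p$ on every coset of $\mu_p$.

Consider one coset, and let $c\in\{0,\dots,p-1\}$ be this constant. The set $S$ consists of $n$ distinct points on an arc of length less than $2\pi/3$. As $p$ is odd, the coset contains $s\le p-2$ of them. If $c=0$, then $Z_k$ contains these $s$ points. If $1\le c\le p-2$, then $Z_k$ contains all $p$ points of the coset. If $c=p-1$, then $Z_k$ has at least $(p-s)(p-1)>s$ elements in the coset. Since $Z_k$ and $S$ both have $n$ elements, $c=0$ on every coset, and $Z_k=S$.

\emph{Step 2. We have $y_j=e^{\ii\theta_j}$ with $|\theta_j|<\pi/2$.}

Choose $\theta_j\in[-\pi,\pi]$, and put $\alpha_j=\pi(n+1-2j)/\ell$. By Step 1, $\sum y_j^k=\sum z_j^k$ for odd $k\le\kappa$. Let $2r+1$ be the largest such $k$, and let
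\[
G(\theta)=\int_0^\theta\sin^{2r+1}u\,du .
\]
This function is a linear combination of $1$ and the $\cos k\theta$ with odd $k\le2r+1$. Hence $\sum G(\theta_j)=\sum G(\alpha_j)$. We have $|\alpha_j|<\pi/(3\kappa)<1/e$ and $2r+2>\kappa-1>\log n$, so
\[
\sum_jG(\theta_j)<\frac{n\,e^{-(2r+2)}}{2r+2}<\frac1{2r+2}
=\int_0^{\pi/2}\sin^{2r+1}u\cos u\,du\le G(\pi/2).
\]
As $G$ is even, nonnegative and increasing on $[0,\pi]$, the claim follows.

\emph{Step 3. Conclusion.}

Let $\Theta$ act by $\theta_j$ on the generalized eigenspace of $g$ for $y_j$. Since $|\theta_i+\theta_j|<\pi$, the operator $\Theta\ot1+1\ot\Theta$ is a polynomial in $g\ot g$, so it commutes with $R$. For real $u$, case (a) of Proposition \ref{rigid} gives
\[
\tr\bigl((e^{u\Theta})^{\ot k}|\La^k\bigr)=e_k(e^{u\theta_1},\dots,e^{u\theta_n}).
\]
Both sides are entire in $u$, so we may put $u=\ii$. The operator $e^{\ii\Theta}$ is the semisimple part of $g$. Thus $e_k(z)=e_k(y)$ for all $k$.
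\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
Apply case (a) of Proposition \ref{rigid} to the family $s^{\deg}$, $s>0$. It shows that the graded dimension of $F(M)$ is the character of $M$ evaluated at $(s,s^2,\dots,s^n)$. In particular, the lowest component of $\La^k$ is a line of degree $k(k+1)/2$. Let $\om_k$ span this line. Let $\om_k^*$ be the functional on $V^{\ot k}$ which vanishes in all other degrees and satisfies $\om_k^*P_k=\om_k^*$ and $\om_k^*(\om_k)=1$.

Fix $p$ with $1\le p<n$. By induction, it suffices to prove that $P_{p+1}(\om_p\ot v_{p+1})\ne0$.

The lowest component of $\La^p\ot\La^j$ is spanned by $\om_p\ot\om_j$, and comparison of graded dimensions shows that it lies in $\La^{p,j}$. The braids $\beta^\pm_{p,j}$ are isomorphisms $\La^p\ot\La^j\to\La^j\ot\La^p$ preserving degree. So by \eqref{mono},
\begin{equation}\label{scal}
\beta^\pm_{p,j}(\om_p\ot\om_j)=c_j^\pm\,\om_j\ot\om_p,\qquad
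c_j^+=q^{2\min(p,j)}c_j^-\ne0 .
\end{equation}

Define operators on $V^{\ot m}$ by
\[
K_m^\pm(w)=(1\ot\om_p^*)\,\beta^\pm_{p,m}(\om_p\ot w).
\]
They play the role of the Cartan parts of the operators $L^\pm$ in \cite{ER}. They preserve degree and commute with $H_m$. We have $\beta^\pm_{p,a+b}=(1\ot\beta^\pm_{p,b})(\beta^\pm_{p,a}\ot1)$. After the first of these two braids, the $\La^p$-factor is either proportional to $\om_p$ or of higher degree, and in the latter case the degree of the $V^{\ot a}$-factor has dropped. Hence $K^\pm_{a+b}-K^\pm_a\ot K^\pm_b$ strictly lowers the degree of the $V^{\ot a}$-factor. Thus $s^{\deg}K^\pm$ is a multiplicative family for every $s\ne0$, and by \eqref{scal} it is nonzero on $\La^n$.

Write $K_1^\pm v_j=a_j^\pm v_j$. By Proposition \ref{rigid}, $a_j^\pm\ne0$. For all but countably many $s$, case (b) applies and gives
\[
\tr(s^{\deg}K^\pm_j|\La^j)=e_j(sa_1^\pm,s^2a_2^\pm,\dots,s^na_n^\pm).
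\]
Comparing the lowest powers of $s$, we find $c_j^\pm=a_1^\pm\cdots a_j^\pm$. Now \eqref{scal} for $j=p$ and $j=p+1$ gives $a_{p+1}^+=a_{p+1}^-$.

If $P_{p+1}(\om_p\ot v_{p+1})=0$, then $\om_p\ot v_{p+1}\in\La^{p,1}$, and \eqref{mono} gives $a^+_{p+1}=q^2a^-_{p+1}$. This is impossible, since $q^2\ne1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cramer}]
By Proposition \ref{low}, we may take $\om_0=1$ and $\om_k=P_k(\om_{k-1}\ot v_k)$. Define $\om_k^*$ as above, and put
\[
D_k=\om_k^*\,T^{(k)}\om_k\in A .
\]
Then $D_0=1$ and $D_n=D$.

Let $\beta=\beta^+_{k,l}$. Looking at lowest components, we see that for some invertible scalar $c$ one has $\beta(\om_k\ot\om_l)=c\,\om_l\ot\om_k$, and $(\om_l^*\ot\om_k^*)\beta=c\,\om_k^*\ot\om_l^*$ on $\La^k\ot\La^l$. Since $\beta$ commutes with $T^{(k+l)}$,
\[
cD_lD_k=(\om_l^*\ot\om_k^*)\,T^{(k+l)}\beta(\om_k\ot\om_l)
=(\om_l^*\ot\om_k^*)\,\beta T^{(k+l)}(\om_k\ot\om_l)=cD_kD_l .
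\]
So the $D_k$ commute.

Next we derive a Cramer rule from the exterior algebra, as is done for Manin matrices in \cite{CFR}. Fix $k$, and put
\[
m_i=\om_k^*\bigl((T^{(k-1)}\om_{k-1})\ot v_i\bigr)\in A .
\]
The vector $T^{(k-1)}\om_{k-1}$ lies in $\La^{k-1}\ot A$, and its lowest component is $\om_{k-1}D_{k-1}$. Hence $m_i=0$ for $i>k$, and $m_k=D_{k-1}$. Also $P_k(\om_{k-1}\ot v_j)=0$ for $j<k$, because its degree is too small. Therefore, for $j\le k$,
\[
\sum_{i\le k}m_it_{ij}=\om_k^*T^{(k)}(\om_{k-1}\ot v_j)
=\om_k^*T^{(k)}P_k(\om_{k-1}\ot v_j)=\delta_{jk}D_k .
\]

Now pass to an algebra over which the principal quasiminors are defined. The equations with $j<k$ give
\[
(m_1,\dots,m_{k-1})=-D_{k-1}(t_{k1},\dots,t_{k,k-1})T_{[k-1]}^{-1},
\]
and the equation with $j=k$ becomes $D_k=D_{k-1}d_k$. Thus $D_{k-1}=d_1\cdots d_{k-1}$ is invertible, and $d_k=D_{k-1}^{-1}D_k$.
\end{proof}

\section{Twists and counterexamples}

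\subsection{Arbitrary twists}
Let $\cJ\in U_h(gl_n)\ot U_h(gl_n)$ be a twist in the sense of \cite{ER}, that is, $\cJ\equiv1\bmod h$ and
\[
(\e\ot1)(\cJ)=(1\ot\e)(\cJ)=1,\qquad
(\Delta\ot1)(\cJ)\cJ_{12}=(1\ot\Delta)(\cJ)\cJ_{23}.
\]
Let $R_\cJ$ be the action of the twisted universal R-matrix $\cJ_{21}^{-1}\mathcal R\cJ$ on the tensor square of the vector representation. Let $T$ be the generating matrix of the corresponding twisted quantum group, and let $D$ be its quantum determinant.

\begin{cor}
For every twist $\cJ$ there is $\gamma\in GL_n(\C[[h]])$ such that the principal quasiminors of $\gamma^{-1}T\gamma$, wherever they are defined, commute and have product $D$. If $R_\cJ$ preserves the grading $\deg v_i=i$ of the standard basis, one may take $\gamma=1$.
\end{cor}

\begin{proof}
Let $R$ be $R_\cJ$ followed by the flip. It satisfies the braid relation and the Hecke relation with $q=e^h$, and it equals the flip modulo $h$. So it is skew-invertible over $\C[[h]]$, the idempotents $P_k$ have the classical ranks, and $g\equiv1\bmod h$. The field $\C((h))$ embeds in $\C$, so by Proposition \ref{spec} the eigenvalues of $g$ are $e^{(n+1-2i)h}$. The eigenvalues of $(g-1)/h$ are then distinct modulo $h$. Hence $g$ has an eigenbasis over $\C[[h]]$, and this basis is graded.

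In any graded basis, Proposition \ref{low} holds over $\C[[h]]$, because it holds modulo $h$ for the ordinary exterior powers. The proof of Proposition \ref{cramer} now applies verbatim over $\C[[h]]$.
\end{proof}

The twists of \cite{Ho} and \cite{ESS} preserve the grading, so for them $\gamma=1$. In general a change of basis is needed. Let $n=2$ and $\cJ=\Delta(u)(u\ot u)^{-1}$, where $u=1+hE_1$. Then $T=\gamma T^0\gamma^{-1}$, where $T^0$ is the standard quantum matrix and $\gamma=\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$. Pass to the quotient in which $T^0=\left(\begin{smallmatrix}a&0\\c&d\end{smallmatrix}\right)$, and invert $a$. There $D=ad$ and $ac\ne ca$, while the quasiminors of $T$ give
\[
d_1d_2=(a+hc)\,a\,(a+hc)^{-1}d\ne ad .
\]

\subsection{The condition on exterior powers}
Let $q$ not be a root of unity, and let $R$ be any Hecke symmetry on $V$ of finite rank $r$, which means that $\La^r\ne0$ and $\La^{r+1}=0$. Then $\La^r$ is a line \cite{Gu}, and the quantum determinant $D$ is defined by the action of $T^{(r)}$ on it.

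\begin{cor}
Formula \eqref{fact} holds in some basis if and only if $r=\dim V$.
\end{cor}

\begin{proof}
Specializing $T$ to a scalar matrix $t\ne0$ turns \eqref{fact} into $t^r=t^n$, so $r=n$ is necessary. Conversely, by \cite{Ph,Da} we have $\sum\dim\La^k\,t^k=\prod_{i=1}^r(1+a_it)$ with all $a_i>0$. Here $\sum a_i=n$ and $\prod a_i=1$. If $r=n$, the inequality of the means forces $a_i=1$. So $R$ is of $GL(n)$ type, and the Main Theorem applies.
\end{proof}

\subsection{The case $q^2=1$}

\begin{prop}
For $q=\pm1$ and every $n\ge2$ there is a Hecke symmetry of $GL(n)$ type for which assertion {\rm(ii)} fails in every basis.
\end{prop}

\begin{proof}
Replacing $R$ by $-R$ if necessary, we may take $q=1$. Let $M$ be a unipotent operator on $V$ with one Jordan block, and put $R(v\ot w)=Mw\ot M^{-1}v$. The operator $\Phi=1\ot M\ot\dots\ot M^{m-1}$ conjugates the $R_i$ to the ordinary transpositions on $V^{\ot m}$. Also $R$ is skew-invertible, with $\Psi(v\ot w)=M^{-1}w\ot Mv$. So $R$ is of $GL(n)$ type.

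Choose any basis. Let $X=(x_{ij})$ be a matrix of commuting indeterminates, and let $B=\C(x_{ij})[\tau^{\pm1}]$, where $\tau X\tau^{-1}=M^{-1}XM$. For $T=X\tau$ we have $T^{(m)}=\Phi^{-1}X_1\cdots X_m\Phi\,\tau^m$. So we obtain a homomorphism $A\to B$ with $D\mapsto\det(X)\tau^n$, and the principal quasiminors are defined over $B$.

Assertion (ii) would imply that $D$ commutes with $d_1=x_{11}\tau$, that is, $(M^{-n}XM^n)_{11}=x_{11}$. Then the first basis vector would be an eigenvector of $M^n$, and the first coordinate function an eigenvector of its transpose. This is impossible: $M^n$ has a single Jordan block, of size at least $2$, so such eigenvectors pair to zero.
\end{proof}

We end with the range that we have not settled. For $\ell<n$ the numbers $q^{n+1-2i}$ are not distinct, so the lower bound on $\ell$ in assertion (i) cannot be improved by more than a factor of order $\log n$. For $\ell>2n$, Propositions \ref{low} and \ref{cramer} reduce the Main Theorem to finding the eigenvalues of $g$, and we have done this for prime $\ell$ and for $\ell\ge3n(3+\log n)$. We do not know whether the theorem holds for all $\ell>n$.

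\end{document}
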